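# A short proof of the Gualdi–Sombra limit height formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gualdi and Sombra proved that the height of the intersection of the line $x_0+x_1+x_2=0$ with its translate by a torsion point tends to $2\zeta(3)/(3\zeta(2))$ along strict sequences. We give a short, self-contained proof. Two choices of homogeneous coordinates trap the height between Galois averages of continuous functions, so no $p$-adic term has to be computed. One area-preserving substitution then evaluates the limit.

## 1. Introduction

Let $C\subset\mathbb P^2(\overline{\mathbb Q})$ be the line $x_0+x_1+x_2=0$. Its translate by $\omega=(\omega_1,\omega_2)\in\mathbb G_m^2(\overline{\mathbb Q})$ is the line $x_0+\omega_1^{-1}x_1+\omega_2^{-1}x_2=0$. For $\omega\ne(1,1)$, the intersection $C\cap\omega C$ is the point

$$
P(\omega)=[\,\omega_2^{-1}-\omega_1^{-1}:1-\omega_2^{-1}:\omega_1^{-1}-1\,].\tag{1}
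$$

A sequence in $\mathbb G_m^2(\overline{\mathbb Q})$ is *strict* if it eventually avoids each proper algebraic subgroup. Let $h$ be the absolute logarithmic Weil height.

**Theorem** (Gualdi–Sombra [GS1, Theorem 6.1]). *For every strict sequence $(\omega_\ell)_{\ell\ge1}$ of nontrivial torsion points of $\mathbb G_m^2(\overline{\mathbb Q})$,*

$$
\lim_{\ell\to\infty}h(C\cap\omega_\ell C)=\frac{2\,\zeta(3)}{3\,\zeta(2)}.
$$

### Previous proofs

The simplest proof I know of is the original one [GS1, §§2–6]. It has three parts.

1. Every $p$-adic local height is computed, using the values of cyclotomic polynomials at $1$ and the $p$-adic distances between roots of unity. The sum of these local heights is shown to tend to zero.
2. The Archimedean term is a Galois average of a function with a logarithmic singularity. Its convergence is deduced from the equidistribution of torsion orbits, a second cyclotomic computation, and estimates on shrinking neighbourhoods of the singularity.
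3. The limit integral is reduced to a fundamental domain for a group of order 12. It is then split into two log-sine integrals, which are evaluated by Fourier series.

Part II of [GS1] keeps the first two parts and replaces the third. It uses Arakelov geometry, Ronkin functions and Monge–Ampère measures to reach an integral over an amoeba.

Later work is more general and uses deeper tools. Gualdi and Sombra [GS2] treat two hypersurfaces in a toric variety, using theorems of Dimitrov–Habegger and Tate–Voloch. Destic, Hultberg and Szachniewicz [DHS] treat any number of hypersurfaces translated by small points, using Yuan's equidistribution theorem and globally valued fields. Both papers express the limit through mixed integrals, which must still be evaluated. Lin [L] gives a rate of convergence in the Theorem, building on [DH].

### What is new

The contribution of this note is the proof in §2, which makes two simplifications.

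- **Parts 1 and 2 are replaced by the two-sided inequality (5).** It follows directly from the definition of the height and handles the finite places and the singularity together. No finite local height and no value of a cyclotomic polynomial is computed. Equidistribution is needed only for continuous functions, and we include its proof.
- **Part 3 is replaced by one substitution.** After subtracting a function of mean zero, the integrand is linear in the logarithms of the side ratios of a triangle. In these coordinates, $\zeta(2)$ is an area and $\zeta(3)$ is a first moment.

Several ingredients come from earlier work. The substitution is the one Passare [P] used to prove $\zeta(2)=\pi^2/6$, and we verify it below. The final series also occurs in [GS1, §12], and the comparison function $\log|z_1-1|$ occurs in [GS1, §4]. Step 1 is the classical argument by Weyl's criterion. Truncating logarithms is standard (see [DH]), and controlling logarithmic singularities by a global height inequality is in the spirit of [CLT].

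Section 3, which the proof does not use, draws two further consequences from the same inequality.

## 2. Proof of the Theorem

### Notation

For a point with coordinates in a number field $K$, the height is defined by

$$
[K:\mathbb Q]\;h([\xi_0:\xi_1:\xi_2])=\sum_{\sigma:K\hookrightarrow\mathbb C}\log\max_j|\sigma\xi_j|\;+\;\sum_{p}\sum_{v\mid p}[K_v:\mathbb Q_p]\log\max_j|\xi_j|_v ,\tag{2}
$$

where $p$ runs over the primes. By the product formula, it does not depend on the choice of homogeneous coordinates. We call the double sum the *finite part*.

On the torus $\mathbb S=\{(z_1,z_2)\in\mathbb C^2:|z_1|=|z_2|=1\}$, consider the side lengths of the triangle with vertices $1,z_1,z_2$:

$$
a=|z_1-1|,\qquad b=|z_2-z_1|,\qquad c=|1-z_2|.
$$

Put $F=\log\max(a,b,c)$. Write $\mathbf E f$ for the mean of $f$ with respect to Haar measure on $\mathbb S$. With $K=\mathbb Q(\omega_1,\omega_2)$, write

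$$
\mathbf E_\omega f=\frac1{[K:\mathbb Q]}\sum_{\sigma:K\hookrightarrow\mathbb C}f(\sigma\omega).
$$

The function $\log|z-1|$ is integrable on the unit circle. Its mean $J$ satisfies $J=2J$, because $|z^2-1|=|z-1|\,|-z-1|$. Hence

$$
\mathbf E\log a=\mathbf E\log b=\mathbf E\log c=0.\tag{3}
$$

Since $\log a\le F\le\log2$, the function $F$ is integrable too.

### Step 1. For continuous $f$ on $\mathbb S$, we have $\mathbf E_{\omega_\ell}f\to\mathbf E f$

Trigonometric polynomials are uniformly dense in the continuous functions, so it suffices to treat a nontrivial character $\chi(z)=z_1^{m_1}z_2^{m_2}$.

For each $q\ge1$, the sequence eventually avoids the proper subgroup $\ker\chi^q$. Thus the order $q_\ell$ of $\chi(\omega_\ell)$ tends to infinity. The conjugates of $\chi(\omega_\ell)$ are the $\varphi(q_\ell)$ primitive $q_\ell$-th roots of unity, and their sum is the Möbius value $\mu(q_\ell)\in\{0,\pm1\}$. Therefore

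$$
\mathbf E_{\omega_\ell}\chi=\frac{\mu(q_\ell)}{\varphi(q_\ell)}\longrightarrow0=\mathbf E\chi.\tag{4}
$$

### Step 2. The heights tend to $\mathbf E F$

Let $\omega$ be a torsion point with $\omega_1\neq1$. By strictness, $\omega_\ell$ is such a point for all large $\ell$. Under an embedding $\sigma$, the coordinates in (1) have absolute values $b,c,a$, evaluated at $\sigma\omega$.

These coordinates are algebraic integers, so their finite part in (2) is $\le0$. If we divide them by $\omega_1^{-1}-1$, the last one becomes $1$, so the new finite part is $\ge0$. Hence

$$
\mathbf E_\omega\log\max\Big(1,\frac ba,\frac ca\Big)\;\le\;h(P(\omega))\;\le\;\mathbf E_\omega\log\max(a,b,c).
$$

*Both inequalities remain true if $a$ is increased.* For $0<\varepsilon\le1$, replace $a$ by $a_\varepsilon=\max(a,\varepsilon)$, and put $F_\varepsilon=\log\max(a_\varepsilon,b,c)$. This gives

$$
\mathbf E_\omega(F_\varepsilon-\log a_\varepsilon)\;\le\;h(P(\omega))\;\le\;\mathbf E_\omega F_\varepsilon.\tag{5}
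$$

The functions $F_\varepsilon$ and $\log a_\varepsilon$ are continuous on $\mathbb S$. By Step 1,

$$
\mathbf E F_\varepsilon-\mathbf E\log a_\varepsilon\le\liminf_{\ell}h(P(\omega_\ell))\le\limsup_{\ell}h(P(\omega_\ell))\le\mathbf E F_\varepsilon.\tag{6}
$$

Now let $\varepsilon\to0$. Both functions lie between $\log a$ and $\log 2$, so dominated convergence gives $\mathbf EF_\varepsilon\to\mathbf EF$ and $\mathbf E\log a_\varepsilon\to\mathbf E\log a=0$. Thus $h(P(\omega_\ell))\to\mathbf EF$.

### Step 3. The value of $\mathbf E F$

By (3), $F$ has the same mean as

$$
\Phi=\frac13\log\frac{\max(a,b,c)^3}{abc},
$$

which is symmetric in $a,b,c$. Swapping $z_1$ and $z_2$ preserves $\Phi$, so we may average over the half of $\mathbb S$ where $0<\arg z_1<\arg z_2<2\pi$. Parametrize this half by

$$
z_1=e^{2i\alpha},\qquad z_2=e^{2i(\alpha+\beta)},\qquad \alpha,\beta,\gamma>0,\quad\alpha+\beta+\gamma=\pi .
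$$

Haar measure becomes a constant multiple of $d\alpha\,d\beta$. The triangle has angles $\alpha,\beta,\gamma$ and opposite sides $(a,b,c)=(2\sin\alpha,2\sin\beta,2\sin\gamma)$.

Permuting the angles preserves both the measure and $\Phi$. So we may average over the open set $T$ of pairs $(\alpha,\beta)$ for which $\gamma$ is strictly the largest angle, or equivalently $c$ is strictly the longest side. On $T$,

$$
\Phi=\frac{x+y}3,\qquad\text{where}\quad x=\log\frac ca=\log\frac{\sin\gamma}{\sin\alpha},\quad y=\log\frac cb=\log\frac{\sin\gamma}{\sin\beta}.
$$

A triangle is determined up to similarity by its angles, and also by the ratios $a/c=e^{-x}$ and $b/c=e^{-y}$. Positive lengths $a,b<c$ form a triangle exactly when $a+b>c$. Hence $(\alpha,\beta)\mapsto(x,y)$ is a smooth bijection from $T$ onto

$$
U=\{(x,y):x>0,\ y>0,\ e^{-x}+e^{-y}>1\}.
$$

Since $\gamma=\pi-\alpha-\beta$, its Jacobian is

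$$
\det\begin{pmatrix}-\cot\gamma-\cot\alpha&-\cot\gamma\\-\cot\gamma&-\cot\gamma-\cot\beta\end{pmatrix}
=\cot\alpha\cot\beta+(\cot\alpha+\cot\beta)\cot\gamma=1,
$$

by the addition formula for the cotangent. Therefore $\mathbf EF$ is the mean of $(x+y)/3$ over $U$.

The region $U$ is symmetric in $x$ and $y$. Its vertical slice at $x>0$ has length $-\log(1-e^{-x})=\sum_{n\ge1}e^{-nx}/n$. Integrating this positive series term by term gives

$$
\iint_Udx\,dy=\sum_{n\ge1}\frac1{n^2},\qquad
\iint_Uy\,dx\,dy=\iint_Ux\,dx\,dy=\sum_{n\ge1}\frac1{n^3}.
$$

Hence $\mathbf EF=\dfrac{2\,\zeta(3)}{3\,\zeta(2)}$. Together with Step 2, this proves the Theorem. $\blacksquare$

## 3. Two by-products

Gualdi and Sombra asked whether the Theorem extends to points of small height [GS1, Question 6.3], and whether it can be made quantitative [GS1, Question 6.2]. Inequality (5) answers both questions.

### Small points

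The following statement can also be extracted from [DHS] and [GS1], so only the proof is new.

**Proposition A.** *The conclusion of the Theorem holds for every strict sequence of points $\omega_\ell\ne(1,1)$ with $h(\omega_{\ell,1})+h(\omega_{\ell,2})\to0$.*

*Proof.* The points $\tau_\ell=\omega_\ell^{-1}$ satisfy the same hypotheses. For such a sequence, Bilu's theorem [B] states that $\mathbf E_{\tau_\ell}f\to\mathbf Ef$ for every bounded continuous $f$ on $(\mathbb C^\times)^2$. If $f$ is continuous and only bounded below, applying this to $\min(f,\max_{\mathbb S}f)$ gives

$$
\liminf_\ell\mathbf E_{\tau_\ell}f\ge\mathbf Ef.\tag{7}
$$

Define $a_\varepsilon,b,c,F_\varepsilon$ on $(\mathbb C^\times)^2$ by the same formulas as before, and put $N=\log\max(1,|z_1|,|z_2|)$. For $\tau=\omega^{-1}$, the coordinates in (1) are $(\tau_2-\tau_1,\,1-\tau_2,\,\tau_1-1)$. By the ultrametric inequality, their finite part is at most that of $(1,\tau_1,\tau_2)$. When $\tau_1\ne1$, the argument for (5) therefore gives

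$$
\mathbf E_\tau(F_\varepsilon-\log a_\varepsilon)\le h(P(\omega))\le\mathbf E_\tau(F_\varepsilon-N)+h([1:\tau_1:\tau_2]).
$$

The last term is at most $h(\tau_1)+h(\tau_2)$, so it tends to zero along the sequence. Apply (7) to $F_\varepsilon-\log a_\varepsilon\ge0$ and to $N-F_\varepsilon\ge-\log2$. Since $N=0$ on $\mathbb S$, we recover (6), and the rest of the proof is unchanged. $\blacksquare$

### A rate of convergence

For a torsion point $\omega$ and $m\in\mathbb Z^2$, write $\omega^m=\omega_1^{m_1}\omega_2^{m_2}$, and put

$$
\delta=\delta(\omega)=\min\{\|m\|_\infty:m\ne0,\ \omega^m=1\}.
$$

Lin [L, Proposition 1.2] bounds the error in the Theorem by $O(\delta^{-\kappa})$ with $\kappa=1/(2^{61}5^5)$. Our argument gives a better exponent, which we have not tried to optimize.

**Proposition B.** *For every torsion point $\omega$ with $\delta\ge2$,*

$$
h(P(\omega))=\frac{2\,\zeta(3)}{3\,\zeta(2)}+O(\delta^{-1/6}),
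$$

*with an absolute implied constant.*

*Proof.* Identify $\mathbb S$ with $\mathbb R^2/\mathbb Z^2$ by $z_j=e^{2\pi iu_j}$, and let $|m|$ be the Euclidean norm. For $m\ne0$, the order $q$ of $\omega^m$ satisfies $q|m|\ge\delta$. The formula in (4) and the standard bound $\varphi(q)^2\ge q/2$ give $|\mathbf E_\omega z^m|^2\le2|m|/\delta$.

Let $f$ be $L$-Lipschitz. By Parseval's identity, $\sum_m|m|^2|\hat f(m)|^2\ll L^2$. Convolution with $t^{-2}e^{-\pi|u|^2/t^2}$ changes $f$ uniformly by $O(Lt)$ and multiplies $\hat f(m)$ by $e^{-\pi t^2|m|^2}$. By Cauchy–Schwarz,

$$
|\mathbf E_\omega f-\mathbf Ef|\ll Lt+L\Big(\sum_{m\ne0}\frac{e^{-2\pi t^2|m|^2}}{\delta\,|m|}\Big)^{1/2}\ll L\big(t+(\delta t)^{-1/2}\big).
$$

For $t=\delta^{-1/3}$, this is $O(L\delta^{-1/3})$.

The functions $F_\varepsilon$ and $\log a_\varepsilon$ are $O(1/\varepsilon)$-Lipschitz, and $0\le F_\varepsilon-F\le\log(a_\varepsilon/a)$. Also $\mathbf E\log(a_\varepsilon/a)\le\varepsilon/2$, because $a\ge4|u_1|$ for $|u_1|\le\frac12$. So (3) and (5) give

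$$
|h(P(\omega))-\mathbf EF|\ll\varepsilon+\varepsilon^{-1}\delta^{-1/3}.
$$

Take $\varepsilon=\delta^{-1/6}$ and use Step 3. $\blacksquare$
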